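# Necessary and sufficient Hörmander conditions for Fourier multipliers on compact Lie groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** Fischer proved that a Hörmander condition of order $s>n/2$ on the dual of an $n$-dimensional compact Lie group implies $L^p$-boundedness and weak type $(1,1)$. We replace the power $s$ by a general weight and determine exactly which weights give each conclusion. The two answers are different. We solve the $L^p$ problem for all Besov conditions $B^s_{q,r}$ with $q\ge2$, including those with fewer than $n/2$ derivatives. On the critical line $s=n|1/p-1/2|>n/q$, the optimal third index is $\min(p,p')$, whereas Seeger's Euclidean theorem has third index $1$.

## 1. Introduction

### Setting

Let $G$ be a compact connected Lie group of dimension $n\ge1$, with a bi-invariant Riemannian metric of volume $1$. Let $\mathcal L$ be the positive Laplacian, with eigenvalues $\lambda_\pi$, and put $D=\sqrt{\mathcal L}$. We write
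$$\mathcal Ff(\pi)=\hat f(\pi)=\int f(x)\pi(x)^*dx,\qquad f*k(x)=\int f(y)k(y^{-1}x)\,dy .$$
A matrix-valued symbol $\sigma$ on $\widehat G$ defines $T_\sigma$ by $\widehat{T_\sigma f}=\sigma\hat f$. The norms of $L^q(\widehat G)$ are
$$\|\sigma\|_q^q=\sum_\pi d_\pi\operatorname{Tr}|\sigma(\pi)|^q,\qquad \|\sigma\|_\infty=\sup_\pi\|\sigma(\pi)\|_{\rm op}.$$

Let $\tau$ be the direct sum of the fundamental representations. Put $\rho(x)=c\|\tau(x)-I\|_{HS}$, with $c$ chosen so that $\max\rho=1$. Fischer [Fi, §4] shows that the Sobolev norms defined by difference operators satisfy $\|\hat k\|_{\dot H^s(\widehat G)}\asymp\|\rho^sk\|_2$.

Fix an even $\chi\in C_c^\infty(\mathbb R)$, nonincreasing on $[0,\infty)$, equal to $1$ on $[0,5/4]$ and to $0$ on $[3/2,\infty)$. Put $\psi_0=\chi$ and $\psi_j(t)=\chi(2^{-j}t)-\chi(2^{1-j}t)$ for $j\ge1$. Let $K_j$ be the convolution kernel of $T_j=T_\sigma\psi_j(D)$, and set
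$$K_{j,l}=\psi_l(2^j\rho)K_j,\qquad b_{j,l}=2^{-jn/q}\|\widehat{K_{j,l}}\|_q\qquad(j,l\ge0).$$
Then $K_j=\sum_{l\le j}K_{j,l}$, and $K_{j,l}=0$ for $l>j$.

A *weight* is a sequence with $1\le w_l\le w_{l+1}\le Cw_l$. For $s>0$, $2\le q\le\infty$ and $1\le r\le\infty$, let $\mathcal M^{s,w}_{q,r}$ be the space of symbols with finite norm
$$\|\sigma\|_{\mathcal M}=\|\sigma\|_\infty+\sup_j\big\|(2^{ls}w_lb_{j,l})_l\big\|_{\ell^r}.$$
On $\mathbb R^n$, with $w\equiv1$, this is the condition that the rescaled dyadic pieces of the multiplier are bounded in $B^s_{q,r}$.

### Previous results

**Compact groups.** After work of Coifman–Weiss [CW] and Ruzhansky–Wirth [RW], Fischer [Fi] proved the following. The operator $T_\sigma$ is of weak type $(1,1)$ and bounded on $L^p$, $1<p<\infty$, if
$$\|\sigma\|_\infty+\sup_j2^{j(s-n/2)}\|\rho^sK_j\|_2<\infty\quad\text{for some }s>n/2. \tag{1}$$
Cardona and Ruzhansky [CR] treat Triebel–Lizorkin spaces under the same hypothesis. I know of no weaker Sobolev or Besov condition in the literature for general symbols on $G$.

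**Euclidean space.** Let $1<p<2$ and $\theta=1/p-1/2$.

- Smoothness $s>n\max(\theta,1/q)$ in $L^q$ gives $L^p$-boundedness (Calderón–Torchinsky [CT]). Grafakos and Slavíková [GS] gave a Lorentz–Sobolev refinement for $s>n\theta$.
- Seeger [S1, S2] showed that $B^{n/q}_{q,1}$ suffices when $\theta<1/q$, and gives an $L^p\to L^{p,2}$ bound when $\theta=1/q$.
- Seeger [S3] showed that $B^{n\theta}_{q,1}$ suffices when $\theta>1/q$. The sparse bounds of [BRS] also have third index $1$. Larger third indices appear in [LRS] for radial multipliers.
- Sobolev conditions fail on the critical line $s=n\theta$ (Slavíková [Sl]).
- Weights with $\sum w_l^{-2}<\infty$ appear in the $H^1$ theorem of Baernstein and Sawyer [BS].

### New results

**Theorem A.** *Let $1<p<2$, $\theta=1/p-1/2$, $2\le q\le\infty$, $1\le r\le\infty$ and $s=n\max(\theta,1/q)$. Then $T_\sigma$ is bounded on $L^p(G)$ for every $\sigma\in\mathcal M^{s,w}_{q,r}$ if and only if the following holds.*

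- **(a)** *When $\theta<1/q$: $\;1/w\in\ell^{r'}$.*
- **(b)** *When $\theta=1/q$: $\;1/w\in\ell^{r'}\cap\ell^q$.*
- **(c)** *When $\theta>1/q$: either $r\le p$, or $r>p$ and $1/w\in\ell^t$ with $1/t=1/p-1/r$.*

Since $\rho(x^{-1})=\rho(x)$, the class is stable under $\sigma\mapsto\sigma^*$. So the same conditions characterize boundedness on $L^{p'}$.

**Theorem B.** *Let $2\le q\le\infty$ and $1\le r\le2$, and put $\omega_d=\|(1/w_l)_{l\ge d}\|_{\ell^{r'}}$. Then $T_\sigma$ is of weak type $(1,1)$ for every $\sigma\in\mathcal M^{n/2,w}_{q,r}$ if and only if*
$$\sum_d\omega_d^2<\infty\quad(\text{when }q=2),\qquad\qquad\sum_lw_l^{-2}<\infty\quad(\text{when }q>2).$$

In all positive cases the operator norm is $\lesssim\|\sigma\|_{\mathcal M}$. The case $q=r=2$ gives the exact form of Fischer's theorem.

**Corollary 1.** *Let $W:[0,\infty)\to[1,\infty)$ be nondecreasing, with $W(2t)\le CW(t)$. Consider the symbols satisfying*
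$$\|\sigma\|_\infty+\sup_j\|\rho^{n/2}W(2^j\rho)K_j\|_2<\infty. \tag{2}$$

1. *For any $p\in(1,\infty)\setminus\{2\}$, they are all $L^p$ multipliers if and only if $\int_1^\infty\frac{dt}{tW(t)^2}<\infty$.*
2. *They are all of weak type $(1,1)$ if and only if $\int_1^\infty\frac{\log t\,dt}{tW(t)^2}<\infty$.*

*Proof.* For $l\ge1$ we have $\rho\asymp2^{l-j}$ on the support of $K_{j,l}$. Also $2^{-jn/2}\|K_j\|_2\lesssim\|\sigma\|_\infty$, which controls the region $\rho\lesssim2^{-j}$. By Plancherel, (2) therefore defines $\mathcal M^{n/2,w}_{2,2}$ with $w_l=W(2^l)$. Finally, $\sum_d\omega_d^2=\sum_l(l+1)w_l^{-2}$. ∎

Condition (1) is the case $W(t)=(1+t)^{s-n/2}$. For $W(t)=\log^\beta(e+t)$, $L^p$-boundedness holds exactly when $\beta>1/2$, and weak type $(1,1)$ exactly when $\beta>1$.

**Corollary 2.** *Let $w\equiv1$, $1<p<2$ and $s_0=n\max(\theta,1/q)$. All symbols in $\mathcal M^{s,1}_{q,r}$ are $L^p$ multipliers exactly in the following cases:*

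- *$s>s_0$;*
- *$s=s_0$, $\theta<1/q$ and $r=1$;*
- *$s=s_0$, $\theta>1/q$ and $r\le p$.*

*Proof.* For $s\ge s_0$, apply Theorem A with $w_l=2^{l(s-s_0)}$. For $s<s_0$, the class contains $\mathcal M^{s_0,1}_{q,\infty}$, for which boundedness fails. ∎

Sufficiency in A(a), and in A(c) with $r=1$, extends Seeger's theorems to $G$. To my knowledge, the range $1<r\le p$ in A(c), Theorem B, and the full characterization are new even for $G=\mathbb T^n$. Weak type $(1,1)$ for $r>2$ is not characterized here.

**Sources of the methods.** Estimating part of the bad function in $L^2$ is C. Fefferman's idea [Fe]. The use of $L^p$ atoms with a short-range/long-range splitting follows Seeger and his coauthors [S3, LRS, BRS]. The transference is in the spirit of de Leeuw [dL], and Example 4 is related to the lacunary examples of Tao and Wright [TW]. The step from $r=1$ to $r=p$ rests on an inequality on trees, Lemma 4.

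## 2. Preliminaries

We use the following standard facts.

**(F1)** The spaces $L^q(\widehat G)$ satisfy Hölder's inequality and form a complex interpolation scale. For $1\le v\le2$ we have $\|\hat f\|_{v'}\le\|f\|_v$. For $R\ge1$ we have $\sum_{\lambda_\pi\le R^2}d_\pi^2\lesssim R^n$.

**(F2)** The function $\rho^2$ is smooth, and $\rho(y^{-1}x)=c\|\tau(x)-\tau(y)\|_{HS}$ is a bi-invariant metric comparable to the Riemannian one [Fi, §4]. Distances below refer to this metric.

**(F3)** If $F\in C_c^\infty(0,\infty)$ and $j\ge0$, the kernel $\kappa$ of $F(2^{-j}D)$ satisfies, for every $N$,
$$|\kappa|+2^{-j}|\nabla\kappa|\le C_{F,N}2^{jn}(1+2^j\rho)^{-N}. \tag{3}$$
See [GM]. Hence (3) holds for the kernel of $P_j=\sum_{|i-j|\le1}\psi_i(D)$. The operator $P_j$ commutes with all multipliers, and $P_jT_j=T_j$.

**(F4)** For $1<p<\infty$ we have the Littlewood–Paley inequalities [FMV]
$$\|(P_jf)_j\|_{L^p(\ell^2)}\lesssim\|f\|_p,\qquad\Big\|\sum_jP_jg_j\Big\|_p\lesssim\|(g_j)_j\|_{L^p(\ell^2)}.$$
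The Hardy–Littlewood maximal operator $M$ is bounded on $L^p(\ell^2)$ [GLY].

**(F5)** There are nested partitions $\mathcal Q_k$, $k\ge0$, of $G$ into "cubes", with $\mathcal Q_0=\{G\}$. Each $R\in\mathcal Q_k$ has diameter $\lesssim2^{-k}$ and contains a ball of radius $\gtrsim2^{-k}$. This follows from [HK], repeating generations if necessary. A cube is always considered together with its generation.

For $R\in\mathcal Q_k$, let $R^*$ be its $4\cdot2^{-k}$-neighbourhood. Then $|R^*|\asymp|R|\asymp2^{-kn}$, and for fixed $k$ the sets $R^*$ have bounded overlap.

Put $T_{j,l}f=f*K_{j,l}$, and define $u\in[1,2]$ by
$$1/u=1/2+1/q.$$
The kernel $K_{j,l}$ is supported in $\{\rho\le\frac32 2^{l-j}\}$. So for $R\in\mathcal Q_{j-l}$, the function $T_{j,l}(g1_R)$ is supported in $R^*$. By (F1),
$$\|T_{j,l}(g1_R)\|_2\le2^{jn/q}b_{j,l}\|g1_R\|_u. \tag{4}$$
By bounded overlap,
$$\|T_{j,l}g\|_2^2\lesssim2^{2jn/q}b_{j,l}^2\sum_{R\in\mathcal Q_{j-l}}\|g1_R\|_u^2. \tag{5}$$

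**Lemma 1.** *Let $H\in C_c^\infty(\mathbb R)$ be constant near $0$, and let $h=H(\rho/t)$ with $0<t\le2$. Then $\|\widehat{hk}\|_q\le C_H\|\hat k\|_q$ for $2\le q\le\infty$.*

*Proof.* The case $q=2$ follows from Plancherel, so by interpolation it suffices to treat $q=\infty$.

The function $h$ is a smooth function of $\rho^2/t^2$, and $|\nabla\rho^2|\lesssim\rho$. Thus its derivatives of order $m$ are $O(t^{-m})$. By (F1),
$$\|\hat h\|_1\le\Big(\sum_\pi d_\pi^2(1+t^2\lambda_\pi)^{-2n}\Big)^{1/2}\|(1+t^2\mathcal L)^nh\|_2\lesssim t^{-n/2}t^{n/2}=1.$$
Fourier inversion and the singular value decomposition give
$$h(x)=h(x^{-1})=\sum_\nu c_\nu\langle\pi_\nu(x)^*\xi_\nu,\eta_\nu\rangle,$$
with unit vectors $\xi_\nu,\eta_\nu$ and $\sum|c_\nu|=\|\hat h\|_1$. The $\nu$-th term contributes to $\widehat{hk}(\pi)$ the number $c_\nu$ times a block of $\hat k(\pi_\nu\otimes\pi)$. Decomposing $\pi_\nu\otimes\pi$ into irreducibles shows that this block has norm at most $\|\hat k\|_\infty$. ∎

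**Lemma 2.** *Let $2\le q_1\le q\le\infty$ and $s>0$. Fix $j\ge0$ and a function $\kappa$ satisfying (3). Let $K=\sum_{l\ge0}k_l*\kappa$ be a finite sum, with $k_l$ smooth and supported in $\{\rho\le C_02^{l-j}\}$. Then, uniformly in $j$,*
$$\Big\|\big(2^{ls}w_l2^{-jn/q_1}\|\mathcal F(\psi_l(2^j\rho)K)\|_{q_1}\big)_l\Big\|_{\ell^r}\lesssim\Big\|\big(2^{ls}w_l2^{-jn/q}\|\hat k_l\|_q\big)_l\Big\|_{\ell^r}.$$
*In particular, $\mathcal M^{s,w}_{q,r}\subset\mathcal M^{s,w}_{2,r}$ continuously.*

*Proof.* Put $1/v=1/q_1-1/q\le1/2$ and $\kappa^m=\kappa1_{\{\rho\ge2^{m-j-2}\}}$. By (3) and (F1),
$$\|\hat\kappa\|_v\lesssim2^{jn/v},\qquad\|\widehat{\kappa^m}\|_v\lesssim_N2^{jn/v}2^{-Nm}.$$
If $m-l$ exceeds a constant depending on $C_0$, then $k_l*\kappa=k_l*\kappa^m$ on the support of $\psi_m(2^j\rho)$. Lemma 1 and Hölder's inequality therefore give
$$2^{-jn/q_1}\|\mathcal F(\psi_m(2^j\rho)K)\|_{q_1}\lesssim_N\sum_l2^{-N(m-l)_+}2^{-jn/q}\|\hat k_l\|_q.$$
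The ratio $2^{ms}w_m/(2^{ls}w_l)$ is at most $2^{-s(l-m)}$ for $m\le l$, and at most $C^{m-l}$ for $m\ge l$. Take $N$ large and apply Young's inequality.

For the embedding, write $K_j=P_j\sum_lK_{j,l}$. ∎

**Conventions for §§3–4.** We normalize $\|\sigma\|_{\mathcal M}=1$ and put $a_{j,l}=2^{ls}b_{j,l}$, so that $\|(w_la_{j,l})_l\|_{\ell^r}\le1$. For $f\in L^2$, the sums $\sum_{j\le J}T_jf$ converge to $T_\sigma f$ in $L^2$. It therefore suffices to bound $T=\sum_{j\le J}T_j$ uniformly in $J$, and all sums over $j$ are finite.

## 3. Sufficiency in Theorem B

In both cases $1/w\in\ell^{r'}$, since $r'\ge2$. Cauchy–Schwarz, Hölder and the embedding in Lemma 2 give
$$\sum_l\|K_{j,l}\|_1\lesssim\sum_l2^{(l-j)n/2}\|K_{j,l}\|_2\lesssim1. \tag{6}$$

Let $f\in L^2$ and $\lambda>0$. Since $|G|=1$, we may assume $\lambda>\|f\|_1$. Take the dyadic Calderón–Zygmund decomposition $f=g+\sum_I\mathsf b_I$. The cubes $I$ are disjoint, $\mathsf b_I$ is supported in $I$ and has mean zero, and
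$$\|g\|_2^2\lesssim\lambda\|f\|_1,\qquad\|\mathsf b_I\|_1\lesssim\lambda|I|,\qquad\sum|I|\le\|f\|_1/\lambda.$$
The term $Tg$ is handled by the $L^2$ bound. We may discard the set $\bigcup I^*$.

Let $B_i$ be the sum of the $\mathsf b_I$ of generation $i$, and let $\mu_i$ be the total measure of those cubes. Put $\mu_i=0$ for $i<0$. Then
$$T\sum_I\mathsf b_I=\sum_{j\le i}T_jP_jB_i+\sum_{j>i}\sum_{l\le j-i}P_jT_{j,l}B_i+\sum_jP_jF_j,$$
where
$$F_j=\sum_{l\le j}T_{j,l}\sum_{0<d<l}B_{j-d}.$$

*The first sum.* For $I\in\mathcal Q_i$, cancellation and (3) give $\|P_j\mathsf b_I\|_1\lesssim2^{j-i}\|\mathsf b_I\|_1$. By (6), the first sum has $L^1$ norm $\lesssim\|f\|_1$.

*The second sum.* Here $T_{j,l}\mathsf b_I$ is supported within distance $2\cdot2^{-i}$ of $I$. By (3),
$$\|P_jT_{j,l}\mathsf b_I\|_{L^1(G\setminus I^*)}\lesssim2^{i-j}\|K_{j,l}\|_1\|\mathsf b_I\|_1.$$
By (6), the second sum has $L^1$ norm $\lesssim\|f\|_1$ outside $\bigcup I^*$.

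*The third sum.* The spectra of the $P_j$ have bounded overlap. By Chebyshev's inequality, it remains to prove
$$\sum_j\|P_jF_j\|_2^2\lesssim\lambda^2\sum_i\mu_i. \tag{7}$$

**The case $q=2$.** Let $v=\sum_{0<d<l}B_{j-d}$. For $R\in\mathcal Q_{j-l}$ we have $\|v1_R\|_1\lesssim\lambda|R|$. So (5), with $u=1$, gives
$$\|T_{j,l}v\|_2^2\lesssim a_{j,l}^2\lambda\|v\|_1\lesssim\lambda^2a_{j,l}^2\sum_{0<d<l}\mu_{j-d}.$$
Apply Hölder's inequality in $l$, and then the triangle inequality in $\ell^{r'/2}$:
$$\|F_j\|_2^2\lesssim\lambda^2\Big\|\Big(w_l^{-2}\sum_{0<d<l}\mu_{j-d}\Big)_l\Big\|_{\ell^{r'/2}}\le\lambda^2\sum_{d>0}\omega_d^2\,\mu_{j-d}.$$
Summing over $j$ gives (7).

**The case $q>2$.** Let $v=P_jB_{j-d}$ with $0<d<l\le j$. Then
$$\|v\|_1\lesssim\lambda\mu_{j-d},\qquad\|v\|_\infty\lesssim\lambda2^{dn},\qquad\|v1_R\|_1\lesssim\lambda|R|\quad(R\in\mathcal Q_{j-l}).$$
The second bound follows by summing (3) over the cubes of generation $j-d$. For the third, the kernel of $P_j$ is bounded in $L^1$, and every translate of $R$ meets $O(1)$ cubes of $\mathcal Q_{j-l}$.

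Since $\|v1_R\|_u^2\le\|v\|_\infty^{1-2/q}\|v1_R\|_1^{1+2/q}$, inequality (5) gives
$$\|T_{j,l}v\|_2^2\lesssim a_{j,l}^22^{2jn/q-ln}(\lambda2^{dn})^{1-2/q}(\lambda2^{(l-j)n})^{2/q}\lambda\mu_{j-d}=\lambda^2a_{j,l}^22^{-2\delta(l-d)}\mu_{j-d},$$
where $\delta=n(1/2-1/q)>0$. As $r\le2$, we have $\sum_lw_l^2a_{j,l}^2\le1$. Cauchy–Schwarz in $l$ and in $d$ yields
$$\|P_jF_j\|_2^2\lesssim\lambda^2\sum_lw_l^{-2}\sum_{0<d<l}2^{-\delta(l-d)}\mu_{j-d}.$$
Summing over $j$ gives (7). ∎

## 4. Sufficiency in Theorem A

We have $Tf=\sum_jP_jT_jP_jf$. By (F4), it suffices to prove
$$\|(T_jP_jf)_j\|_{L^p(\ell^2)}\lesssim\|f\|_p. \tag{8}$$

### 4.1. Case (a)

Here $u<p<2$, and $\sum_la_{j,l}\lesssim1$ by Hölder. The map $(g_j)\mapsto(T_jg_j)$ is bounded on $L^2(\ell^2)$. We show that it is of weak type $(u,u)$. Marcinkiewicz interpolation and (F4) then give (8).

Let $|g|=(\sum|g_j|^2)^{1/2}$ and $\lambda>\||g|\|_u$. Let $I$ range over the maximal cubes on which the mean of $|g|^u$ exceeds $\lambda^u$. Their total measure is at most $\lambda^{-u}\||g|\|_u^u$. Off these cubes $|g|\le\lambda$ almost everywhere, so that part of $g$ is handled by the $L^2$ bound.

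If $I$ has generation at most $j-l$, then $T_{j,l}(g_j1_I)$ is supported in $I^*$, which we discard. Let $\Omega_{j,l}$ be the union of the selected cubes of generation greater than $j-l$. Put $x_{j,I}=|I|^{-1/u}\|g_j1_I\|_u$. By (5) and Jensen's inequality,
$$\|T_{j,l}(g_j1_{\Omega_{j,l}})\|_2^2\lesssim a_{j,l}^2\sum_{R\in\mathcal Q_{j-l}}|R|\Big(\sum_{I\subset R}\frac{|I|}{|R|}x_{j,I}^u\Big)^{2/u}\le a_{j,l}^2\sum_I|I|x_{j,I}^2.$$
Minkowski's inequality and the maximality of $I$ give $\sum_jx_{j,I}^2\lesssim\lambda^2$. Hence
$$\sum_j\Big\|\sum_lT_{j,l}(g_j1_{\Omega_{j,l}})\Big\|_2^2\lesssim\lambda^2\sum_I|I|.$$
Chebyshev's inequality finishes the proof.

### 4.2. Atoms and the short-range part

This subsection is common to cases (b) and (c).

**Lemma 3.** *Let $1<p<2$, and let $R_\alpha$ be cubes. If $\phi_\alpha$ is supported in $R_\alpha^*$ and $\|\phi_\alpha\|_2\le t_\alpha|R_\alpha|^{1/2}$, then*
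$$\Big\|\sum_\alpha|\phi_\alpha|\Big\|_p\lesssim\Big\|\sum_\alpha t_\alpha1_{R_\alpha}\Big\|_p.$$

*Proof.* For $g\ge0$, Cauchy–Schwarz gives $\int|\phi_\alpha|g\lesssim t_\alpha\int_{R_\alpha}(M(g^2))^{1/2}$. Sum over $\alpha$, and use that $g\mapsto(M(g^2))^{1/2}$ is bounded on $L^{p'}$ because $p'>2$. ∎

Let $f_j=P_jf$. Let $f_j^*(x)$ be the supremum of $|f_j|$ over the cube of $\mathcal Q_j$ containing $x$. Put
$$S_j=\Big(\sum_{i\le j}(f_i^*)^2\Big)^{1/2},\qquad S_{-1}=0,\qquad S=S_J.$$
Since $f_j=\sum_{|i-j|\le2}\psi_i(D)f_j$, estimate (3) gives $f_j^*\lesssim Mf_j$. So $\|S\|_p\lesssim\|f\|_p$ by (F4).

The function $S_i$ is constant on each cube of $\mathcal Q_i$. Let $\alpha=(\nu_\alpha,i_\alpha,I_\alpha)$ range over the triples $(\nu,i,I)$ such that $\nu\in\mathbb Z$, $0\le i\le J$, $I\in\mathcal Q_i$, and $S_{i-1}\le2^\nu<S_i$ on $I$. For fixed $\nu$, these cubes partition $\{S>2^\nu\}$. Therefore
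$$\sum_\alpha2^{\nu_\alpha}1_{I_\alpha}\le2S,\qquad\sum_\alpha2^{p\nu_\alpha}|I_\alpha|\lesssim\|f\|_p^p. \tag{9}$$

Define
$$E_j^\alpha=I_\alpha\cap\{2^{\nu_\alpha}<S_j\le2^{\nu_\alpha+1}\},\qquad f_j^\alpha=f_j1_{E_j^\alpha}.$$
For fixed $j$ the sets $E_j^\alpha$ are disjoint, and $f_j=\sum_\alpha f_j^\alpha$. Also $E_j^\alpha=\emptyset$ unless $j\ge i_\alpha$. Only finitely many $\alpha$ have some $E_j^\alpha\neq\emptyset$, and we keep only those. By considering the last $j$ with $x\in E_j^\alpha$, we get
$$\Big(\sum_j|f_j^\alpha(x)|^2\Big)^{1/2}\le2^{\nu_\alpha+1}1_{I_\alpha}(x). \tag{10}$$

Write $T_jf_j=\sum_\alpha N_j^\alpha+\Lambda_j$, where
$$N_j^\alpha=\sum_{l\le j-i_\alpha}T_{j,l}f_j^\alpha,\qquad\Lambda_j=\sum_\alpha\sum_{l>j-i_\alpha}T_{j,l}f_j^\alpha.$$
We have $N_j^\alpha=f_j^\alpha*(\chi(2^{i_\alpha}\rho)K_j)$, which is supported in $I_\alpha^*$. Lemma 1 with $q=\infty$ and (10) give
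$$\|(N_j^\alpha)_j\|_{L^2(\ell^2)}\lesssim2^{\nu_\alpha}|I_\alpha|^{1/2}.$$
By Lemma 3 and (9), the contribution of these terms to (8) is $\lesssim\|f\|_p$. It remains to prove
$$\|(\Lambda_j)_j\|_{L^p(\ell^2)}\lesssim\Big(\sum_\alpha2^{p\nu_\alpha}|I_\alpha|\Big)^{1/p}. \tag{11}$$

### 4.3. Case (b)

Here $1/p=1/2+1/q$ and $2<q<\infty$. Put $v_l=w_l$ if $r\le q'$, and $v_l=w_l^{r'/q}$ if $r>q'$. Then $v$ is nondecreasing and
$$\sum_lv_l^{-q}<\infty,\qquad\sup_j\|(v_la_{j,l})_l\|_{\ell^{q'}}\lesssim1. \tag{12}$$
When $r>q'$, the second bound follows from Hölder's inequality and $1/w\in\ell^{r'}$.

Let $h_{j,l}=\chi(2^{j-l-1}\rho)$, so that $h_{j,l}K_{j,l}=K_{j,l}$. For a family of symbols $m=(m_{j,l})_{l\le j\le J}$ and a family $g=(g^\alpha)$ of elements of $L^2(\ell^2)$, define the bilinear map
$$\mathcal B(m,g)_j=\sum_\alpha\ \sum_{j-i_\alpha<l\le j}(1_{E_j^\alpha}g_j^\alpha)*(h_{j,l}\mathcal F^{-1}m_{j,l}).$$
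The sets $E_j^\alpha$ are held fixed. Their disjointness and Lemma 1 give
$$\|\mathcal B(m,g)\|_{L^2(\ell^2)}\lesssim\sup_j\sum_l\|m_{j,l}\|_\infty\cdot\Big(\sum_\alpha\|g^\alpha\|_{L^2(\ell^2)}^2\Big)^{1/2}. \tag{13}$$

For an $L^1$ bound, put $y_{j,l}=v_l^{q/2}2^{(l-j)n/2}\|m_{j,l}\|_2$. Fix $\alpha$, write $i=i_\alpha$, and group the terms by $l=j-i+d$ with $d\ge1$. Only $j\ge i$ contribute, so $v_l\ge v_d$.

The $d$-th group is supported in a set of measure $\lesssim2^{(d-i)n}=2^{(l-j)n}$. We use Cauchy–Schwarz on this set, together with $\|\phi*k\|_2\le\|\phi\|_1\|k\|_2$. The group then has $L^1(\ell^2)$ norm at most
$$C|I_\alpha|^{1/2}v_d^{-q/2}\Big(\sum_{j\ge i}y_{j,j-i+d}^2\|g_j^\alpha\|_2^2\Big)^{1/2}.$$
Sum over $d$ by Cauchy–Schwarz and (12), and then sum over $\alpha$:
$$\|\mathcal B(m,g)\|_{L^1(\ell^2)}\lesssim\sup_j\Big(\sum_ly_{j,l}^2\Big)^{1/2}\cdot\sum_\alpha|I_\alpha|^{1/2}\|g^\alpha\|_{L^2(\ell^2)}. \tag{14}$$

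Apply bilinear complex interpolation [BL, Theorem 4.4.1] to (13) and (14), with parameter $2/q$. The index sets for $j,l,\alpha$ are finite, and the constants do not depend on their sizes. We obtain
$$\|\mathcal B(m,g)\|_{L^p(\ell^2)}\lesssim\sup_j\big\|(v_l2^{(l-j)n/q}\|m_{j,l}\|_q)_l\big\|_{\ell^{q'}}\Big(\sum_\alpha|I_\alpha|^{p/q}\|g^\alpha\|_{L^2(\ell^2)}^p\Big)^{1/p}.$$
Take $m_{j,l}=\widehat{K_{j,l}}$ and $g_j^\alpha=f_j^\alpha$. Since $p/q+p/2=1$, estimates (10) and (12) give (11).

### 4.4. Case (c)

**Lemma 4.** *Let $1<p\le2$ and $p<u<\infty$. Fix $i\ge0$, numbers $z_0,\dots,z_i\ge0$, and numbers $c_I\ge0$ for $I\in\mathcal Q_i$. For a cube $R$ of generation at most $i$, put $c_R=(\sum_{I\subset R}c_I^u)^{1/u}$. Then, uniformly in $i$,*
$$\Big\|\sum_{k=0}^iz_k\sum_{R\in\mathcal Q_k}c_R|R|^{-1/p}1_R\Big\|_p\lesssim\|z\|_{\ell^p}\|(c_I)\|_{\ell^p}.$$

*Proof.* We have $(\sum x_k)^{p/2}\le\sum x_k^{p/2}$ for $x_k\ge0$. Replacing $z_k,c_I,u$ by $z_k^{p/2},c_I^{p/2},2u/p$ therefore reduces the lemma to the case $p=2<u$.

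Order $\mathcal Q_i$ by decreasing $c_I$, breaking ties once and for all. For $N=1,2,4,\dots$, let $\mathrm{Top}_N(R)$ consist of the first $N$ cubes $I\subset R$, or of all of them if there are fewer. The terms of rank in $[N,2N)$ in $R$ have $\ell^u$ norm at most $N^{1/u}$ times the term of rank $N$. Hence
$$c_R\le\sum_NN^{1/u-1}\sum_{I\in\mathrm{Top}_N(R)}c_I.$$

Fix $N$, and let $I^{(k)}$ be the ancestor of $I$ in $\mathcal Q_k$. The rank of $I$ can only increase when the ambient cube grows. So $I\in\mathrm{Top}_N(I^{(k)})$ exactly for $k$ in an interval $k(I)\le k\le i$. Put
$$\Psi_I=\sum_{k=k(I)}^iz_k|I^{(k)}|^{-1/2}1_{I^{(k)}}.$$
Since $\sum_NN^{1/u-1/2}<\infty$, it suffices to prove
$$\Big\|\sum_Ic_I\Psi_I\Big\|_2\lesssim N^{1/2}\|z\|_{\ell^2}\|c\|_{\ell^2}. \tag{15}$$

Let $\mathbb E_m$ be conditional expectation with respect to $\mathcal Q_m$, and let $\Delta_m=\mathbb E_m-\mathbb E_{m-1}$. Then
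$$\Psi_I=\mathbb E_{k(I)}\Psi_I+\sum_{k(I)<m\le i}\Delta_m\Psi_I.$$
Put $Z_m=\sum_{k\ge m}2^{-(k-m)n/2}z_k$, so that $\|Z\|_{\ell^2}\lesssim\|z\|_{\ell^2}$. For $k\ge m$,
$$\big\|\mathbb E_m\big(|I^{(k)}|^{-1/2}1_{I^{(k)}}\big)\big\|_2=\big(|I^{(k)}|/|I^{(m)}|\big)^{1/2}\lesssim2^{-(k-m)n/2}.$$

If $k(I)=m$, then $\mathbb E_m\Psi_I$ has $L^2$ norm $\lesssim Z_m$ and is supported in $I^{(m)}$. Each cube of $\mathcal Q_m$ contains at most $N$ such $I$. Thus
$$\Big\|\sum_Ic_I\mathbb E_{k(I)}\Psi_I\Big\|_2\lesssim N^{1/2}\sum_mZ_m\Big(\sum_{k(I)=m}c_I^2\Big)^{1/2}\le N^{1/2}\|Z\|_{\ell^2}\|c\|_{\ell^2}.$$

If $k(I)<m$, then $\Delta_m$ annihilates the terms of $\Psi_I$ with $k<m$. So $\Delta_m\Psi_I$ has $L^2$ norm $\lesssim Z_m$ and is supported in $I^{(m-1)}$. Each cube of $\mathcal Q_{m-1}$ contains at most $N$ such $I$. By orthogonality in $m$,
$$\Big\|\sum_m\sum_{k(I)<m}c_I\Delta_m\Psi_I\Big\|_2^2\lesssim N\sum_mZ_m^2\,\|c\|_{\ell^2}^2.$$
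This proves (15). ∎

In case (c) we have $p<u\le2$. The hypothesis and Hölder's inequality give $\|(a_{j,l})_l\|_{\ell^p}\lesssim1$. Put
$$\delta=n(1/p-1/u)=n(\theta-1/q)>0,\qquad x_i=\Big(\sum_{\alpha:\,i_\alpha=i}2^{p\nu_\alpha}|I_\alpha|\Big)^{1/p}.$$

Fix $i\le j$. Let $g=\sum_{\alpha:\,i_\alpha=i}f_j^\alpha$, and let $c_I=|I|^{1/p}\sup_I|g|$ for $I\in\mathcal Q_i$. By (10) and the disjointness of the $E_j^\alpha$, we have $\|c\|_{\ell^p}\lesssim x_i$.

For $j-i<l\le j$ and $R\in\mathcal Q_{j-l}$, we have $\|g1_R\|_u\lesssim2^{i\delta}c_R$. Also $|R|^{-1/2}\asymp2^{(l-j)n\theta}|R|^{-1/p}$. So (4) gives
$$|R|^{-1/2}\|T_{j,l}(g1_R)\|_2\lesssim2^{-\delta(j-i)}a_{j,l}\,c_R|R|^{-1/p}.$$
Lemmas 3 and 4 now yield
$$\Big\|\sum_{l>j-i}T_{j,l}g\Big\|_p\lesssim2^{-\delta(j-i)}x_i.$$
Hence $\|\Lambda_j\|_p\lesssim\sum_{i\le j}2^{-\delta(j-i)}x_i$. Since $\ell^p\subset\ell^2$, Young's inequality gives
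$$\|(\Lambda_j)_j\|_{L^p(\ell^2)}^p\le\sum_j\|\Lambda_j\|_p^p\lesssim\sum_ix_i^p.$$
This is (11). ∎

## 5. Transference to $\mathbb R^n$

Identify the Lie algebra of $G$ isometrically with $\mathbb R^n$. There we write $\hat k(\xi)=\int k(X)e^{-i\xi\cdot X}dX$, and $T_m$ denotes the Euclidean multiplier operator with symbol $m$. Fix $\gamma\in C_c^\infty(3/4,5/4)$ with $0\le\gamma\le1$ and $\gamma=1$ on $[7/8,9/8]$.

A *test family* is a finite family $k_{j,l}\in C_c^\infty(\mathbb R^n)$, $j,l\ge0$, with $k_{j,l}$ supported in $\{|X|\le4\cdot2^{l-j}\}$. To it we attach
$$m(\xi)=\sum_j\gamma(2^{-j}|\xi|)\sum_l\hat k_{j,l}(\xi),\qquad\beta_{j,l}=2^{-jn/q}\|k_{j,l}\|_2^{2/q}\|\hat k_{j,l}\|_\infty^{1-2/q},$$
$$A=\sup_j\Big\|\sum_l\hat k_{j,l}\Big\|_\infty+\sup_j\|(2^{ls}w_l\beta_{j,l})_l\|_{\ell^r}.$$

**Proposition 5.** *Suppose that $T_\sigma$ is bounded on $L^p(G)$ for every $\sigma\in\mathcal M^{s,w}_{q,r}$. Then $\|T_m\|_{L^p(\mathbb R^n)\to L^p(\mathbb R^n)}\le CA$, with $C$ independent of the test family. The same statement holds for weak type $(1,1)$.*

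*Proof.* **A uniform bound.** Each $b_{j,l}$ is a seminorm in $\sigma$ that is continuous for $\|\cdot\|_\infty$, so $\mathcal M^{s,w}_{q,r}$ is complete by Fatou's lemma. The symbols whose operator (quasi)norm is at most $N$ form a closed set. Baire's theorem therefore gives $\|T_\sigma\|\le C\|\sigma\|_{\mathcal M}$.

**Rescaling.** Fix a small ball $U$ about $0\in\mathbb R^n$. In exponential coordinates on $U$, Haar measure is $(1+O(|X|))dX$. For $\epsilon=2^{-J}$, define $V_\epsilon\phi(\exp X)=\phi(X/\epsilon)$ for $X\in U$, and $V_\epsilon\phi=0$ elsewhere. Then $\|V_\epsilon\phi\|_2\lesssim\epsilon^{n/2}\|\phi\|_2$.

For uniformly bounded operators $Q_\epsilon$ on $L^2(G)$ and a bounded operator $Q$ on $L^2(\mathbb R^n)$, write $Q_\epsilon\rightsquigarrow Q$ if
$$\|Q_\epsilon V_\epsilon\phi-V_\epsilon Q\phi\|_2=o(\epsilon^{n/2})\qquad\text{for all }\phi\in L^2(\mathbb R^n).$$
It suffices to check this on a dense set. The relation is preserved by sums, products and uniform operator-norm limits.

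For $\phi_0\in C_c^\infty$, writing $\mathcal L$ in exponential coordinates gives
$$\|(1+\epsilon^2\mathcal L)V_\epsilon\phi_0-V_\epsilon(1-\Delta)\phi_0\|_2=O(\epsilon^{1+n/2}).$$
Since $(1-\Delta)C_c^\infty$ is dense in $L^2$, we get $(1+\epsilon^2\mathcal L)^{-1}\rightsquigarrow(1-\Delta)^{-1}$. By the Weierstrass theorem,
$$F(\epsilon D)\rightsquigarrow F(\sqrt{-\Delta})\qquad\text{for }F\in C_0[0,\infty). \tag{16}$$

For $k\in C_c^\infty$, put $k^\epsilon=\epsilon^{-n}V_\epsilon k$. Uniformly on compact sets,
$$\epsilon^{-1}\log\big(\exp(-\epsilon Y)\exp(\epsilon X)\big)=X-Y+O(\epsilon).$$
Hence, for $\phi$ supported in $\{|X|\le R\}$ and $\epsilon$ small,
$$\|V_\epsilon\phi*k^\epsilon-V_\epsilon(\phi*k)\|_2\le C_{k,R}\,\epsilon^{1+n/2}\|\phi\|_2. \tag{17}$$
This also implies
$$\limsup_{\epsilon\to0}\|\widehat{k^\epsilon}\|_\infty\le C_G\|\hat k\|_\infty. \tag{18}$$
Indeed, suppose $k$ is supported in $\{|X|\le R_0\}$, and split $f\in L^2(G)$ along cubes of diameter $\asymp R_0\epsilon$. The convolutions of the pieces with $k^\epsilon$ have overlap bounded in terms of $G$ alone. Left-translate each piece to the identity and apply (17).

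**The symbols on $G$.** Define $\sigma_\epsilon$ by
$$T_{\sigma_\epsilon}f=\sum_j\gamma(2^{-j-J}D)\Big(f*\sum_lk_{j,l}^\epsilon\Big).$$
Since $\psi_i=1$ on $2^i[3/4,5/4]$, the $j$-th summand is exactly the dyadic piece of index $J+j$. All other dyadic pieces vanish.

By Hölder's inequality, Plancherel and (18),
$$\limsup_{\epsilon\to0}2^{-(J+j)n/q}\|\widehat{k_{j,l}^\epsilon}\|_q\lesssim\beta_{j,l}.$$
The summands have disjoint spectra, so (18) applied to $\sum_lk_{j,l}$ controls $\|\sigma_\epsilon\|_\infty$. Together with Lemma 2, this gives $\limsup\|\sigma_\epsilon\|_{\mathcal M}\lesssim A$.

By (16) and (17), $T_{\sigma_\epsilon}\rightsquigarrow T_m$. So for $\phi\in C_c^\infty$, along a subsequence,
$$(T_{\sigma_\epsilon}V_\epsilon\phi)(\exp\epsilon X)\to T_m\phi(X)\quad\text{for almost every }X.$$
Apply the uniform bound to $V_\epsilon\phi$, rescale, and use Fatou's lemma. The resulting inequality extends from $C_c^\infty$ by density, since $m$ has a Schwartz kernel. ∎

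## 6. Necessity in Theorems A and B

We assume the boundedness in question and apply Proposition 5. Members of a test family that are not specified are zero. We need three tools.

**Periodic tests.** Let $g(t)=\sum\alpha_\nu e^{i\xi_\nu t}$ be a finite sum with rational frequencies, and let $\tilde g(t)=\sum m(\xi_\nu e_1)\alpha_\nu e^{i\xi_\nu t}$. As $R\to\infty$,
$$T_m\big(g(X_1)1_{|X|\le2R}\big)-\tilde g(X_1)\to0\quad\text{uniformly on }|X|\le R.$$
Hence $\|\tilde g\|_p\lesssim A\|g\|_p$, or $\|\tilde g\|_{1,\infty}\lesssim A\|g\|_1$ in the weak-type case. These norms use normalized measure on a period.

**Bumps.** Fix $0\le\Phi\in C_c^\infty(\{|X|<4\})$ with $\int\Phi=1$ and $\hat\Phi(\nu e_1)=0$ for all nonzero integers $\nu$. For instance, mollify the uniform measure on $[-\pi,\pi]e_1$. Put $\Phi_t=t^{-n}\Phi(\cdot/t)$.

**Chirps.** Let $1\le p<2$. Fix $\zeta\in C_c^\infty(\{7/8<|X|<9/8\})$ with $\|\zeta\|_p=1$. Define $h$ by $\hat h(\xi)=\gamma(|\xi|)$, and put
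$$g_k(X)=2^{-kn/p}\zeta(2^{-k}X)e^{i2^{-k}|X|^2/2}.$$
The $g_k$ have disjoint supports and $L^p$ norm $1$. With $\theta=1/p-1/2$,
$$\|g_k\|_2+\|\hat g_k\|_\infty\lesssim2^{-kn\theta},\qquad\|h*g_k-g_k\|_p\lesssim2^{-k}. \tag{19}$$
The bound on $\hat g_k$ holds because $\hat\zeta\in L^1$ and the Fourier transform of the quadratic exponential has constant modulus $C2^{kn/2}$.

For the last bound, $\hat h=1$ on $\operatorname{supp}\zeta$, so $|h*g_k-g_k|(X)$ equals
$$2^{-kn/p}\Big|\int h(Y)e^{-i2^{-k}X\cdot Y}\Big[e^{i2^{-k}|Y|^2/2}\zeta(2^{-k}(X-Y))-\zeta(2^{-k}X)\Big]dY\Big|.$$
By Minkowski's inequality, its $L^p$ norm is $\lesssim2^{-k}\int|h(Y)|(|Y|+|Y|^2)\,dY$.

It follows from (19) that there is $k_0\ge4$ such that
$$\Big\|\sum_{k\ge k_0}c_ke^{i\eta_k\cdot X}\,h*g_k\Big\|_p\ge\tfrac12\|c\|_{\ell^p} \tag{20}$$
for all finite sequences $(c_k)_{k\ge k_0}$ and all $\eta_k\in\mathbb R^n$.

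### Example 1: $1/w\in\ell^{r'}$ is necessary in A(a) and A(b)

Here $s=n/q$. Suppose $1/w\notin\ell^{r'}$. Fix $N$, signs $\varepsilon_1,\dots,\varepsilon_N$, and frequencies $\xi_\nu=1+\nu/(8N)$.

By duality, for every $L$ there is a finite sequence $c_l\ge0$, supported in $l\ge L$, with $\sum c_l=1$ and $\|wc\|_{\ell^r}\le1/N$. Take
$$k_{0,l}=c_l\Phi_{2^l}\sum_{\nu=1}^N\varepsilon_\nu e^{i\xi_\nu X_1}.$$
Then $\beta_{0,l}\lesssim Nc_l2^{-ln/q}$. By the decay of $\hat\Phi$, we have $\|\sum_l\hat k_{0,l}\|_\infty\le2$ for large $L$, so $A\lesssim1$. Moreover $m(\xi_\nu e_1)\to\varepsilon_\nu$ as $L\to\infty$.

The periodic test gives
$$\Big\|\sum_{\nu=1}^N\varepsilon_\nu e^{i\nu t}\Big\|_p\lesssim\Big\|\sum_{\nu=1}^Ne^{i\nu t}\Big\|_p\asymp N^{1/p'}.$$
Averaging over the signs, Khintchine's inequality gives $N^{1/2}\lesssim N^{1/p'}$. This is false for $p<2$.

### Example 2: $1/w\in\ell^q$ is necessary in A(b)

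For finitely many $j\ge k_0$, take $k_{j,2j}=w_{2j}^{-1}e^{i2^jX_1}g_j$. By (19) and $\theta=1/q$, we have $\beta_{j,2j}\lesssim w_{2j}^{-1}2^{-2jn/q}$. So $A\lesssim1$.

Let $f=h\sum_j\alpha_je^{i2^jX_1}$, summed over the same $j$. Since $h$ is a Schwartz function and $p<2$, we have $\|f\|_p\lesssim\|\alpha\|_{\ell^2}$. Since $j\ge4$, we have $\gamma(2^{-j}|\xi|)=1$ on the spectrum of the $j$-th term. Hence
$$T_mf=\sum_j\alpha_jw_{2j}^{-1}e^{i2^jX_1}\,h*g_j.$$
By (20), $\|(\alpha_j/w_{2j})_j\|_{\ell^p}\lesssim\|\alpha\|_{\ell^2}$. As $1/p=1/2+1/q$, this means $(1/w_{2j})_j\in\ell^q$. By monotonicity, $1/w\in\ell^q$.

### Example 3: necessity in A(c)

Take $k_{0,l}=c_lg_l$, where $c$ is a finite sequence supported in $l\ge k_0$. By (19) and $s=n\theta$, we have $A\lesssim\|wc\|_{\ell^r}$.

Test on a fixed Schwartz function $f$ with $\hat f=1$ on $\{|\xi|\le2\}$. Then $T_mf=\sum_lc_l\,h*g_l$, and (20) gives $\|c\|_{\ell^p}\lesssim\|wc\|_{\ell^r}$. For $r>p$, this forces $1/w\in\ell^t$ with $1/t=1/p-1/r$.

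This completes the proof of Theorem A. ∎

### Example 4: necessity in Theorem B for $q=2$

Weak type $(1,1)$ implies $L^p$-boundedness for $1<p<2$, so $\omega_0<\infty$ by Example 1. For $0\le j\le N$, choose a finite sequence $c_{j,l}\ge0$, supported in $l\ge j$, such that
$$\|(w_lc_{j,l})_l\|_{\ell^r}\le1,\qquad t_j:=\sum_lc_{j,l}\ge\omega_j/2.$$
Note that $t_j\le\omega_0$. For signs $\varepsilon_j$, take
$$k_{j,l}=\varepsilon_jc_{j,l}e^{i2^jX_1}\Phi_{2^{l-j}}.$$
Then $\beta_{j,l}\lesssim c_{j,l}2^{-ln/2}$, so $A\lesssim1$.

Since $2^{l-j}$ is an integer, the choice of $\Phi$ gives $m(2^je_1)=\varepsilon_jt_j$ for $j\le N$, and $m(\nu e_1)=0$ at all other integers $\nu$. Apply the periodic test to a de la Vallée Poussin kernel $g$ with $\|g\|_1\le3$ and $\hat g(\nu)=1$ for $|\nu|\le2^N$. We obtain
$$\Big\|\sum_{j\le N}\varepsilon_jt_je^{i2^jt}\Big\|_{1,\infty}\lesssim1.$$
On a set of finite measure, the $L^{1,\infty}$ quasinorm controls the $L^{1/2}$ quasinorm. Khintchine's inequality therefore gives $\sum_{j\le N}t_j^2\lesssim1$, uniformly in $N$. Hence $\sum\omega_j^2<\infty$.

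### Example 5: necessity in Theorem B for $q>2$

Use the chirps with $p=1$. For $0\le j\le N$ and signs $\varepsilon_j$, take
$$k_{j,j}(X)=\varepsilon_jw_j^{-1}2^{jn}g_j(2^jX)=\varepsilon_jw_j^{-1}\zeta(X)e^{i2^j|X|^2/2}.$$
By (19), $\|k_{j,j}\|_2\lesssim w_j^{-1}$ and $\|\hat k_{j,j}\|_\infty\lesssim w_j^{-1}2^{-jn/2}$. So $\beta_{j,j}\lesssim w_j^{-1}2^{-jn/2}$, and $A\lesssim1$.

Testing on an approximate identity shows that the kernel of $T_m$ has $L^{1,\infty}$ quasinorm $O(1)$. By (19), this kernel differs from $\sum_jk_{j,j}$ by $O(1)$ in $L^1$. Thus
$$\Big\|\zeta\sum_{j\le N}\varepsilon_jw_j^{-1}e^{i2^j|X|^2/2}\Big\|_{1,\infty}\lesssim1.$$
As in Example 4, Khintchine's inequality in $L^{1/2}(\operatorname{supp}\zeta)$ gives $\sum w_j^{-2}<\infty$.

This completes the proof of Theorem B. ∎
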